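\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setenumerate[1]{label=(\arabic*)}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Db}{\mathbb{D}}
\newcommand{\Ib}{\mathbb{I}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\icat}{\infty\text{-}\mathbf{Cat}}
\newcommand{\micat}{\infty\text{-}\mathbf{Cat}^{+m}}
\newcommand{\ltens}{\otimes_{\mathrm{lax}}}
\newcommand{\ptens}{\otimes_{\mathrm{ps}}}
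\newcommand{\hodot}{\mathbin{\hat{\odot}}}
\newcommand{\hotimes}{\mathbin{\hat{\otimes}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{A short proof of the inductive model structure\\ for strict $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Henry and Loubaton constructed a left semi-model structure on marked strict
$\infty$-categories, monoidal for the lax and pseudo Gray tensor products, and
described its fibrant objects and the fibrations and weak equivalences between
them. We give a shorter and more elementary proof of their theorem. It rests on one
lemma: whiskering by a marked arrow induces isomorphisms of marked homotopy sets.
This follows from the interchange law and the $2$-out-of-$6$ property, and it
replaces the theory of equations and saturations. The model structure is then built
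by the small object argument, without weak model categories or any general
existence theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the category $\micat$ of $m$-marked strict $\infty$-categories,
where $m\in\Nb\cup\{\infty\}$. Its objects are strict $\infty$-categories in which
certain arrows, including all those of dimension greater than $m$, have been
selected to play the role of equivalences. The Gray tensor product lifts to $\micat$
in two ways, a lax one and a pseudo one.

In \cite{HL}, Henry and Loubaton equip $\micat$ with the \emph{inductive} left
semi-model structure\footnote{Our conventions on left semi-model structures are in
Appendix~\ref{app}.}, from which their other model structures are obtained by
localization. Our result is a new proof of their main theorem, stated below as
Theorem~\ref{th:main}. We first explain where the difficulty lies and how we deal
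with it.

\subsection{Equations and Weak Model Categories}

The proof in \cite{HL}, which is the only one we know of, has two layers. In the
first, the model structure is produced from a set of anodyne maps by two general
results on weak model categories: a saturation construction and an extension of
Cisinski--Olschok theory \cite[Theorems 4.1 and 6.12]{Hcomb}. A third general result,
from \cite[Appendix A]{Hweak}, identifies the weak equivalences between fibrant
objects.

The second layer \cite[Sections 3.1--3.3]{HL} identifies the fibrant objects and the
fibrations between them. Here one has to divide by marked arrows, up to higher marked
arrows. Division problems are encoded by inclusions of polygraphs called
\emph{equations} and \emph{saturations}. Each equation comes with two more polygraphs,
which express that its solutions are weakly unique and coherently unique. For the
basic equations, existence and uniqueness are proved by an induction in which each
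relies on the other. Solutions of general equations are then assembled by a pasting
formula.

\subsection{Division as an Isomorphism}

We pass to the quotient before dividing. The arrows with a given boundary $s$, taken
modulo marked arrows, form a set $\pi(X,s)$ in which some elements are marked.
Whiskering by a marked arrow is an isomorphism between two such marked sets
(Lemma~\ref{lem:whisker}). Existence of solutions, their uniqueness and their behavior
with respect to the marking are now a single statement, which the $2$-out-of-$6$
property proves in a few lines. No pasting formula is needed, because isomorphisms
compose. No notion of coherent uniqueness is needed, because it is the same lemma one
dimension higher.

The same sets detect the equivalences between fibrant objects. This gives us enough
control to define the weak equivalences explicitly and to check the axioms by hand, so
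the first layer is not needed either. Apart from elementary category theory and the
small object argument, we use only four standard facts about the unmarked Gray tensor
product, listed in Section~\ref{sec:cat}. No result of \cite{HL} is assumed, and
neither is the existence of the canonical model structure on $\icat$.

Several ingredients have a history. Lemma~\ref{lem:whisker} is a marked form of the
weak division lemma of Lafont, M\'etayer and Worytkiewicz \cite[Lemma 4.6]{LMW}, and
it uses the same instance of the interchange law as \cite{LMW} and \cite{HL}. In the
unmarked setting, Fujii, Hoshino and Maehara express division by saying that
whiskering is an equivalence \cite{FHMeq}, and they describe the canonical fibrations
as a kind of isofibration \cite{FHMfib}. The sets $\pi(X,s)$ are a concrete instance
of Henry's $\pi$-sets \cite[Appendix A.2]{Hweak}, with a marking added. From
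\cite{HL} we keep the definitions, the preliminary arguments of
Section~\ref{sec:prelim}, the Cisinski-style \cite{Cis} anodyne maps together with
the associativity argument for their pushout-products, and the way inverses are
extracted from degenerate cylinders. We also use Brown's mapping path object
\cite{Brown}, which \cite{LMW} uses for the same purpose, and a version of Smith's
cardinality argument (see \cite{Beke}, and \cite{BW} for semi-model structures).

\subsection{Overview of the Paper}

The statement to be proved is \cite[Theorem 1.2]{HL}.

\begin{theorem}[Henry--Loubaton]\label{th:main}
Let $m\in\Nb\cup\{\infty\}$. The category $\micat$ carries a combinatorial left
semi-model structure with the following properties.
\begin{itemize}[noitemsep]
\item It is monoidal for $\ltens$ and for $\ptens$.
\item A morphism is a cofibration if and only if its underlying morphism of
$\infty$-categories is a canonical cofibration.
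\item An object is fibrant if and only if each marked arrow has a marked inverse up
to higher marked arrows, and the source of a marked arrow is marked exactly when its
target is (Definition~\ref{def:prefibrant}).
\item A morphism between fibrant objects is a fibration if and only if it is an
isofibration (Definition~\ref{def:isofib}).
\item A morphism between fibrant objects is a weak equivalence if and only if it is
an equivalence of marked $\infty$-categories (Definition~\ref{def:equiv}).
\end{itemize}
\end{theorem}

Section~\ref{sec:prelim} sets up the objects that appear in this statement.
Section~\ref{sec:whisker} proves the whiskering lemma and derives from it what we need
about isofibrations, pushout-products and equivalences. Section~\ref{sec:model}
defines the weak equivalences and the fibrations, and proves the theorem.

\section{$\infty$-Categories, Markings and Cylinders}\label{sec:prelim}

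\subsection{$\infty$-Categories}\label{sec:cat}

All $\infty$-categories are strict. We write $\Ib_x$ for the identity of an arrow $x$,
and $x\#_k y$ for the composite, in diagrammatic order, of two arrows such that the
$k$-target of $x$ is the $k$-source of $y$. If their dimensions differ, the lower one
is replaced by its iterated identity.

\begin{notation}
The disk $\Db_n$ has generators $e_k^-,e_k^+$ for $k<n$, and $e_n$. Removing $e_n$
gives $i_n\colon\partial\Db_n\to\Db_n$. The \emph{canonical cofibrations} are the left
class of the weak factorization system generated by the $i_n$. An \emph{$n$-boundary}
in $X$ is a morphism $s\colon\partial\Db_n\to X$. For $n>0$ this is a pair $(u,v)$ of
parallel $(n-1)$-arrows, and a \emph{filler} of $s$ is an $n$-arrow $u\to v$. The
fillers of the unique $0$-boundary are the objects.
\end{notation}

A set $S$ of arrows \emph{generates} $X$ if every $n$-arrow is a composite of
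identities and of $n$-arrows in $S$. A polygraph, that is, an $\infty$-category built
by freely attaching arrows, is generated by the attached arrows. A colimit is
generated by the images of the arrows of the diagram. We use the following facts about
the Gray tensor product.

\begin{enumerate}[label=(G\arabic*)]
\item It is a biclosed monoidal structure $\otimes$ on $\icat$ with unit $\Db_0$
\cite[Theorem A.15]{AM}. A $p$-arrow $x$ of $X$ and a $q$-arrow $y$ of $Y$ determine a
$(p+q)$-arrow $x\otimes y$ of $X\otimes Y$, naturally in $X$ and $Y$ and compatibly
with the associativity and unit isomorphisms.

\item If $X$ and $Y$ are polygraphs, so is $X\otimes Y$, and its generators are the
$x\otimes y$ with $x$ and $y$ generators \cite[Theorem 1.35]{Had}. The pushout-product
of two canonical cofibrations is a canonical cofibration \cite[Theorem 3.9]{AL}.

\item Let $X^\op$ be $X$ with its odd-dimensional arrows reversed. There is a natural
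isomorphism $(X\otimes Y)^\op\cong Y^\op\otimes X^\op$, which sends $x\otimes y$ to
$y\otimes x$ \cite[Appendix A]{AM}.

\item Write $\tau\colon 0\to 1$ for the generators of $\Db_1$. If $e$ is a generator
of $\Db_n$ of dimension $k$, the source and target of $\tau\otimes e$ are
\begin{gather*}
(0\otimes e)\#_0(\tau\otimes e_0^+)\#_1\cdots\#_{k-1}(\tau\otimes e_{k-1}^+),\\
(\tau\otimes e_{k-1}^-)\#_{k-1}\cdots\#_1(\tau\otimes e_0^-)\#_0(1\otimes e),
\end{gather*}
where compositions of lower index are performed first \cite[Appendix B.1]{AM}.
\end{enumerate}

Every $\infty$-category is a colimit of polygraphs, so by (G1) and (G2) the arrows
$x\otimes y$ generate $X\otimes Y$ for all $X$ and $Y$.

\subsection{Marked $\infty$-Categories}

From now on $m\in\Nb\cup\{\infty\}$ is fixed.

\begin{definition}
A \emph{marking} on an $\infty$-category is a set of arrows of positive dimension
which is closed under composition and contains the identities and the arrows of
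dimension greater than $m$. The category $\micat$ consists of $\infty$-categories with
a marking, and of morphisms that preserve marked arrows.
\end{definition}

This category is locally finitely presentable. A colimit is the colimit in $\icat$,
with the marking generated by the images of the marked arrows. Filtered colimits are
computed on the sets of arrows and of marked arrows. An $\infty$-category for which no
marking is specified carries the least one. For $n>0$, we write $\Db_n^t$ for $\Db_n$
with the marking generated by $e_n$.

\begin{definition}
Let $I$ consist of the morphisms $i_n$ for $n\geq0$ and $\Db_n\to\Db_n^t$ for $n>0$.
It generates a weak factorization system (\emph{cofibrations}, \emph{trivial
fibrations}). Thus $p\colon X\to Y$ is a trivial fibration when it reflects marked
arrows and, for each boundary $s$ in $X$, every filler of $ps$ lifts to a filler
of~$s$.
\end{definition}

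\begin{prop}\label{prop:cof}
A morphism of $\micat$ is a cofibration if and only if its underlying morphism is a
canonical cofibration.
\end{prop}

\begin{proof}
The forgetful functor preserves colimits and sends $I$ to canonical cofibrations,
which gives one implication. Conversely, a lifting problem of a canonical cofibration
against a trivial fibration $p$ has a solution in $\icat$. This solution preserves
marked arrows because $p$ reflects them.
\end{proof}

\subsection{Tensor Products and Cylinders}

\begin{definition}
For $X,Y$ in $\micat$, the object $X\ltens Y$ is $X\otimes Y$ with the marking
generated by the $x\otimes y$ such that $x$ or $y$ is marked. For $X\ptens Y$ one also
marks the $x\otimes y$ such that $x$ and $y$ both have positive dimension. The symbol
$\odot$ stands for either product, and $\hodot$ for its pushout-product.
\end{definition}

\begin{lemma}\label{lem:gen}
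Let $S$ generate $X$ and let $M\subset S$ generate its marking. Let $S'$ and $M'$ do
the same for $Y$. In the definition of $X\odot Y$ one may restrict to $x\in S$ and
$y\in S'$, and read ``$x$ or $y$ is marked'' as ``$x\in M$ or $y\in M'$''.
\end{lemma}

\begin{proof}
By (G2) for $\Db_p\otimes\Db_q$, the arrow $\Ib_x\otimes y$ is an identity. By (G2) for
$(\Db_p\amalg_{\Db_k}\Db_p)\otimes\Db_q$, the arrow $(x\#_kx')\otimes y$ is a composite
of identities, $x\otimes y$ and $x'\otimes y$. So for any marking on $X\otimes Y$ and
any fixed $y$, the $x$ of positive dimension such that $x\otimes y$ is marked form a
marking on $X$. The same holds with the variables exchanged. Apply this to the marking
generated by the restricted set, first in one variable and then in the other.
\end{proof}

\begin{prop}\label{prop:tensor}
Each product $\odot$ is a biclosed monoidal structure with unit $\Db_0$, and
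$(X\odot Y)^\op\cong Y^\op\odot X^\op$ naturally. The pushout-product of two
cofibrations is a cofibration.
\end{prop}

\begin{proof}
Lemma~\ref{lem:gen} gives the unit laws. It also shows that both markings on a triple
product are generated by the $x\otimes y\otimes z$ with a marked factor and, for
$\ptens$, those with at least two factors of positive dimension. Taking for $S$ and $M$
the arrows and marked arrows that come from a diagram, it shows that $\odot$ preserves
colimits in each variable. Hence $\odot$ is biclosed. The last two claims follow from
(G3), (G2) and Proposition~\ref{prop:cof}.
\end{proof}

Our interval is $E=\Db_1^t$, with its two endpoints $j_0,j_1\colon\Db_0\to E$. All its
arrows of positive dimension are marked, so $E\ltens Z=E\ptens Z$. We denote this
object by $E\otimes Z$, and write $j_1\hotimes i$ accordingly.

\begin{construction}\label{cstr:collar}
An \emph{$n$-collar} in $X$ is a morphism $c\colon E\otimes\partial\Db_n\to X$. Its
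ends are two $n$-boundaries $s_0$ and $s_1$, and for $k<n$ it provides marked
$(k+1)$-arrows $c_k^\pm=c(\tau\otimes e_k^\pm)$. Put
\[
\Phi x=x\#_0c_0^+\#_1\cdots\#_{n-1}c_{n-1}^+,\qquad
\Psi x=c_{n-1}^-\#_{n-1}\cdots\#_1c_0^-\#_0x .
\]
We apply $\Phi$ to fillers of $s_0$ and to arrows between them, and $\Psi$ to fillers
of $s_1$. By (G4), the two operators send $s_0$ and $s_1$ to the same boundary. By (G4)
and Lemma~\ref{lem:gen}, an extension of $c$ to $E\otimes\Db_n$ consists of fillers
$x_0$ of $s_0$ and $x_1$ of $s_1$, together with a marked arrow
$\Phi x_0\to\Psi x_1$. It is defined on $E\otimes\Db_n^t$ exactly when $x_0$ and $x_1$
are marked.

The \emph{constant} collar on a boundary $s$ is obtained by composing $s$ with the
projection $E\otimes\partial\Db_n\to\partial\Db_n$. Its $c_k^\pm$ are identities, so
$\Phi$ and $\Psi$ are the identity.
\end{construction}

\begin{definition}\label{def:naive}
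Let $\Lambda=\{j_1\hotimes i\mid i\in I\}$. A \emph{naive fibration} is a morphism
$p\colon X\to Y$ with the right lifting property against $\Lambda$. By
Construction~\ref{cstr:collar}, this amounts to two conditions, for every collar in $X$
and every filler $x_1$ of $s_1$. We also write $\Phi$ for the operator of the image
collar in $Y$.
\begin{enumerate}[label=(L\arabic*)]
\item Given a filler $x$ of $ps_0$ and a marked arrow $y\colon\Phi x\to p\Psi x_1$,
there are a filler $\tilde x$ of $s_0$ over $x$ and a marked arrow
$\tilde y\colon\Phi\tilde x\to\Psi x_1$ over $y$.
\item Given a filler $x_0$ of $s_0$ and a marked arrow $\Phi x_0\to\Psi x_1$, if $x_1$
and $px_0$ are marked, then so is $x_0$.
\end{enumerate}
\end{definition}

\section{Whiskering in an $m$-Marked $\infty$-Category}\label{sec:whisker}

\subsection{Homotopy Sets}

Write $x\sim x'$ if there is a marked arrow $x\to x'$. This relation is reflexive,
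transitive and compatible with all compositions.

\begin{definition}\label{def:prefibrant}
An object of $\micat$ is \emph{prefibrant} if it satisfies the following conditions.
\begin{enumerate}[label=(P\arabic*)]
\item For each marked $k$-arrow $a\colon u\to v$ there is a marked
$\bar a\colon v\to u$ with $a\#_{k-1}\bar a\sim\Ib_u$ and $\bar a\#_{k-1}a\sim\Ib_v$.
\item If $x\sim x'$, then $x$ is marked if and only if $x'$ is.
\end{enumerate}
\end{definition}

\begin{definition}
Let $X$ be prefibrant, so that $\sim$ is an equivalence relation. For a boundary $s$,
the \emph{homotopy set} $\pi(X,s)$ is the set of fillers of $s$ modulo $\sim$. By (P2)
it is a \emph{marked set}, that is, a set with a distinguished subset. An isomorphism
of marked sets is a bijection that preserves and reflects marked elements.
\end{definition}

Let $a\colon u\to v$ be a marked $k$-arrow, and let $s$ be an $n$-boundary with
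$n\geq k$ and $s(e_{k-1}^-)=v$. The \emph{left whiskering} $x\mapsto a\#_{k-1}x$ induces
a morphism of marked sets
\[ \lambda_a\colon\pi(X,s)\to\pi(X,as). \]
Here $as$ is the boundary of $a\#_{k-1}x$ for a freely adjoined filler $x$ of $s$, so it
is defined even if $s$ has no filler in $X$. The \emph{right whiskering} $\rho_a$ is
induced in the same way by $x\mapsto x\#_{k-1}a$.

Recall that isomorphisms in any category have the $2$-out-of-$6$ property: if $gf$ and
$hg$ are invertible, then so is $f$.

\begin{lemma}\label{lem:whisker}
In a prefibrant object, left and right whiskerings by marked arrows are isomorphisms
of marked sets.
\end{lemma}

\begin{proof}
We argue by induction on $n-k$, for both sides at once, and write out the left case.
We have $\lambda_{\bar a}\lambda_a=\lambda_{\bar a\#_{k-1}a}$ and
$\lambda_a\lambda_{\bar a}=\lambda_{a\#_{k-1}\bar a}$. By $2$-out-of-$6$, it is enough
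to show that $\lambda_b$ is invertible, on every $n$-boundary $s$ where it is defined,
when $b$ is a marked $k$-arrow admitting a marked arrow $\nu\colon b\to\Ib$.

If $n=k$, then $b\#_{k-1}x\sim x$, so $\lambda_b$ is the identity. If $n>k$, put
$\nu^\pm=\nu\#_{k-1}s(e_k^\pm)$. These are marked $(k+1)$-arrows. For a filler $x$ of
$s$, the interchange law gives
\[ (b\#_{k-1}x)\#_k\nu^+\;=\;\nu\#_{k-1}x\;=\;\nu^-\#_kx , \]
that is, $\rho_{\nu^+}\lambda_b=\lambda_{\nu^-}$. By induction $\rho_{\nu^+}$ and
$\lambda_{\nu^-}$ are invertible, hence so is $\lambda_b$.
\end{proof}

\subsection{Prefibrant Objects and Isofibrations}

\begin{definition}\label{def:isofib}
A morphism $p\colon X\to Y$ is an \emph{isofibration} if, for every arrow $x$ of $X$ of
any dimension $n\geq0$, every marked $(n+1)$-arrow with target $px$ lifts to a marked
arrow with target $x$.
\end{definition}

\begin{prop}\label{prop:naive}
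An object $X$ is prefibrant if and only if $X\to1$ is a naive fibration. A morphism
between prefibrant objects is an isofibration if and only if it is a naive fibration.
\end{prop}

\begin{proof}
Let $p\colon X\to Y$ be an isofibration between prefibrant objects. This includes the
case of $X\to1$ with $X$ prefibrant. Fix an $n$-collar in $X$ and a filler $x_1$ of
$s_1$, and put $b=\Psi x_1$. The operator $\Phi$ is a composite of whiskerings by marked
arrows, so Lemma~\ref{lem:whisker} applies to it.

In the situation of (L2), $b$ is marked, hence so is $\Phi x_0$ by (P2), hence so is
$x_0$ by the lemma.

In the situation of (L1), the lemma provides a filler $x'$ of $s_0$ and a marked arrow
$y'\colon\Phi x'\to b$. By the lemma again, now in $Y$ and one dimension higher,
\[
\pi\big(Y,(x,px')\big)\to\pi\big(Y,(\Phi x,pb)\big),\qquad z\mapsto(\Phi z)\#_n\,py'
\]
is an isomorphism. So $y\sim(\Phi z)\#_n\,py'$ for some marked $z\colon x\to px'$. Lift
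$z$ to a marked $\tilde z\colon\tilde x\to x'$. Then
$w=(\Phi\tilde z)\#_ny'\colon\Phi\tilde x\to b$ is marked and $y\sim pw$. Lift a marked
arrow $y\to pw$ to a marked arrow $\tilde y\to w$. The arrow $\tilde y$ lies over $y$,
is parallel to $w$, and is marked by (P2). Thus $p$ is a naive fibration.

Conversely, (L1) for constant collars says exactly that $p$ is an isofibration.

Finally, suppose that $X\to1$ is a naive fibration, and let $a\colon u\to v$ be a marked
$n$-arrow. Extend the constant $(n-1)$-collar on the boundary of $u$ to an $n$-collar by
setting $c_{n-1}^-=\Ib_v$ and $c_{n-1}^+=a$. Then $s_0=(v,u)$, $s_1=(v,v)$,
$\Phi x=x\#_{n-1}a$ and $\Psi=\id$. With $x_1=\Ib_v$, conditions (L1) and (L2) give a
marked $\bar a\colon v\to u$ such that $\bar a\#_{n-1}a\sim\Ib_v$. In particular $\sim$
is symmetric, so (L2) for constant collars gives (P2). The marked $n$-arrows modulo
$\sim$ form a category in which every morphism has an inverse on one fixed side. Such a
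category is a groupoid, which gives (P1).
\end{proof}

\subsection{Acyclic Cofibrations}

\begin{definition}
A \emph{core fibration} is an isofibration between prefibrant objects. By
Proposition~\ref{prop:naive}, this is the same as a naive fibration with prefibrant
target. A cofibration is \emph{acyclic} if it has the left lifting property against all
core fibrations.
\end{definition}

Acyclic cofibrations form a saturated class, which contains $\Lambda$.

\begin{lemma}\label{lem:op}
The involution $(-)^\op$ preserves core fibrations and acyclic cofibrations.
\end{lemma}

\begin{proof}
It preserves cofibrations, and it preserves prefibrant objects since $\sim$ is
symmetric in them. It remains to see that a core fibration $p$ also lifts marked arrows
$h\colon px\to y$ with prescribed \emph{source} $x$. Lift $\bar h$ to a marked
$a\colon\tilde y\to x$. Then $h\sim p\bar a$, as both are inverse to $\bar h$ up to
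$\sim$. Lift a marked arrow $h\to p\bar a$ to a marked arrow $\tilde h\to\bar a$. The
arrow $\tilde h\colon x\to\tilde y$ lies over $h$ and is marked by (P2).
\end{proof}

\begin{prop}\label{prop:pp}
If $j$ is an acyclic cofibration and $i$ is a cofibration, then $j\hodot i$ and
$i\hodot j$ are acyclic cofibrations.
\end{prop}

\begin{proof}
Both are cofibrations. By Lemma~\ref{lem:op} and Proposition~\ref{prop:tensor} it is
enough to treat $j\hodot i$, and by saturation we may assume that $i\colon A\to B$ is in
$I$. In particular $A$ is cofibrant. We use the notation of Remark~\ref{rk:calculus}.

If $g$ is a cofibration and $p$ is a naive fibration, then $\langle g,p\rangle$ is a
naive fibration. Indeed, for $i'\in I$ we have
$(j_1\hotimes i')\hodot g\cong j_1\hotimes(i'\hodot g)$, and this lifts against $p$
because $i'\hodot g$ is a cofibration.

Now let $p\colon X\to Y$ be a core fibration. By the previous paragraph, $[A,X]\to1$,
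$[B,Y]\to[A,Y]$ and
\[ \langle i,p\rangle\colon[B,X]\to[A,X]\times_{[A,Y]}[B,Y] \]
are naive fibrations. The first two show that the target of the third is prefibrant. So
$\langle i,p\rangle$ is a core fibration and $j$ lifts against it. Hence $j\hodot i$
lifts against $p$.
\end{proof}

\begin{construction}\label{cstr:path}
Let $P$ be the right adjoint of $E\otimes-$, and let $p_0,p_1\colon PY\to Y$ be induced
by $j_0,j_1$. Two morphisms $f,g\colon X\to Y$ are \emph{homotopic} if $(f,g)$ factors
through $(p_0,p_1)\colon PY\to Y\times Y$.

The morphism $j_1=j_1\hotimes i_0$ is acyclic, and so is $j_0\cong j_1^\op$. Let $Y$ be
prefibrant. Applying Proposition~\ref{prop:pp} to $i_1'\hodot l$, where $l\in\Lambda$
and $i_1'\colon\Db_0\amalg\Db_0\to E$ is the inclusion, shows that $(p_0,p_1)$ is a core
fibration. Applying it to $j_0\hodot i$ and $j_1\hodot i$, where $i\in I$, shows that
$p_0$ and $p_1$ are trivial fibrations.
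\end{construction}

\subsection{Equivalences}

\begin{definition}\label{def:equiv}
A morphism $f\colon X\to Y$ between prefibrant objects is an \emph{equivalence} if it
reflects marked arrows and if, for every $n\geq0$, every $n$-boundary $s$ in $X$ and
every filler $y$ of $fs$, there is a filler $x$ of $s$ with $fx\sim y$.
\end{definition}

\begin{lemma}\label{lem:pi}
A morphism $f\colon X\to Y$ between prefibrant objects is an equivalence if and only if
every $\pi(X,s)\to\pi(Y,fs)$ is an isomorphism of marked sets.
\end{lemma}

\begin{proof}
The definition says that these maps are surjective and reflect marked elements. They
are then injective: if $y\colon fx\to fx'$ is marked, there is $z\colon x\to x'$ with
$fz\sim y$, so $fz$ is marked, and so is $z$.
\end{proof}

\begin{prop}\label{prop:equiv}
Let $f\colon X\to Y$, $g\colon Y\to Z$ and $h\colon Z\to Z'$ be morphisms between
prefibrant objects.
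\begin{enumerate}
\item If $gf$ and $hg$ are equivalences, so is $f$. If $g$ is an equivalence, then $f$
is one if and only if $gf$ is.
\item $f$ is a trivial fibration if and only if it is an isofibration and an
equivalence.
\item Of two homotopic morphisms $X\to Y$, one is an equivalence if and only if the
other is.
\item If $f$ and $gf$ are equivalences, so is $g$.
\end{enumerate}
In particular, equivalences have the $2$-out-of-$3$ property.
\end{prop}

\begin{proof}
(1) This is immediate from Lemma~\ref{lem:pi}.

(2) A trivial fibration is an equivalence by definition, and it lifts against
$\Lambda$. Conversely, given a filler $y$ of $fs$, choose a filler $x$ of $s$ and a
marked arrow $y\to fx$. Lift the latter to an arrow $\tilde y\to x$. Then $\tilde y$ is
a filler of $s$ over $y$.

(3) Let $H\colon X\to PY$ be a homotopy. By (2), $p_0$ and $p_1$ are equivalences. By
(1), each of $p_0H$ and $p_1H$ is an equivalence if and only if $H$ is.

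(4) Let $(r,q)\colon N\to X\times Y$ be the pullback of $(p_0,p_1)$ along $f\times\id$.
Then $q$ is a core fibration, $r$ is a trivial fibration (a pullback of $p_0$), and $fr$
is homotopic to $q$. Hence $gfr$ is homotopic to $gq$. By (1)--(3), $q$ and $gq$ are
equivalences, and $q$ is a trivial fibration. As $\partial\Db_n$ is cofibrant, every
boundary in $Y$ has the form $qs$. In
\[ \pi(N,s)\to\pi(Y,qs)\to\pi(Z,gqs) \]
the first map and the composite are isomorphisms, hence so is the second map.
\end{proof}

\section{The Inductive Left Semi-Model Structure}\label{sec:model}

\subsection{Weak Equivalences}

The small object argument (Remark~\ref{rk:soa}) for $\Lambda$ gives a natural acyclic
cofibration $\eta_A\colon A\to RA$ with $RA$ prefibrant. For $I$, it gives a natural
trivial fibration $\varepsilon_A\colon QA\to A$ with $QA$ cofibrant.

\begin{definition}
Let $\Vcal$ be the class of morphisms $f$ such that $Rf$ is an equivalence. The class
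$\Wcal$ of \emph{weak equivalences} consists of the $f$ such that $Qf\in\Vcal$.
\end{definition}

By Proposition~\ref{prop:equiv}, both classes contain the isomorphisms and have the
$2$-out-of-$3$ property. Moreover, $f\in\Vcal$ as soon as $gf$ and $fg$ are in $\Vcal$
for some $g$.

\begin{lemma}\label{lem:under}
Let $f\colon X\to Y$ be a morphism between prefibrant objects. If there is
$j\colon A\to X$ such that $j$ and $fj$ are acyclic cofibrations, then $f$ is an
equivalence.
\end{lemma}

\begin{proof}
Extend $j$ along $fj$ to obtain $g\colon Y\to X$ with $gfj=j$. The morphism
$(gf,\id)\colon X\to X\times X$ and the constant homotopy $A\to X\to PX$ form a square
from $j$ to the core fibration $(p_0,p_1)$. A lift shows that $gf$ is homotopic to the
identity. Since $fg(fj)=fj$, the same argument applies to $fg$. Conclude by
Proposition~\ref{prop:equiv}(3) and (1).
\end{proof}

\begin{prop}\label{prop:V}
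A morphism between prefibrant objects is in $\Vcal$ if and only if it is an
equivalence. A cofibration is in $\Vcal$ if and only if it is acyclic.
\end{prop}

\begin{proof}
If $X$ is prefibrant, $\eta_X$ is an equivalence by Lemma~\ref{lem:under} with $j=\id$.
The first claim follows by $2$-out-of-$3$.

If $j\colon A\to B$ is an acyclic cofibration, so are $\eta_A$ and
$(Rj)\eta_A=\eta_Bj$. Hence $j\in\Vcal$ by Lemma~\ref{lem:under}.

Conversely, let $j\in\Vcal$ be a cofibration. Factor $\eta_Bj$ as an acyclic cofibration
$j'\colon A\to Z$ followed by a naive fibration $q\colon Z\to RB$. Then $q\in\Vcal$, so
$q$ is a trivial fibration by the first claim and Proposition~\ref{prop:equiv}(2).
Choose $\sigma\colon B\to Z$ with $\sigma j=j'$ and $q\sigma=\eta_B$. Given a square
$(u,v)$ from $j$ to a core fibration $p$, write $v=v'\eta_B$, which is possible as the
target of $p$ is prefibrant. Let $l$ be a lift in the square $(u,v'q)$ from $j'$ to $p$.
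Then $l\sigma$ is a lift in the given square.
\end{proof}

The next lemma is dual to Lemma~\ref{lem:under}.

\begin{lemma}\label{lem:over}
Let $f\colon A\to B$ be a morphism between cofibrant objects. If there is
$q\colon B\to Z$ such that $q$ and $qf$ are trivial fibrations, then $f\in\Vcal$.
\end{lemma}

\begin{proof}
Lift $q$ through $qf$ to obtain $g\colon B\to A$ with $qfg=q$. The morphism
$(fg,\id)\colon B\amalg B\to B$ and the composite $E\otimes B\to B\to Z$ form a square
from the cofibration $B\amalg B\to E\otimes B$ to $q$. Let $H\colon E\otimes B\to B$ be
a lift. Both ends $B\to E\otimes B$ are acyclic cofibrations by
Proposition~\ref{prop:pp}, so they are in $\Vcal$. Their composites with $H$ are $fg$
and $\id$, so $fg\in\Vcal$ by $2$-out-of-$3$. Since $(qf)gf=qf$, the same argument gives
$gf\in\Vcal$. Hence $f\in\Vcal$.
\end{proof}

\begin{prop}\label{prop:W}
\leavevmode
\begin{enumerate}[noitemsep]
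\item Trivial fibrations are in $\Wcal$.
\item A cofibration with cofibrant domain is in $\Wcal$ if and only if it is acyclic.
\item A morphism between prefibrant objects is in $\Wcal$ if and only if it is an
equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
For a trivial fibration $p\colon X\to Y$, apply Lemma~\ref{lem:over} with $f=Qp$ and
$q=\varepsilon_Y$. This proves (1).

If $X$ is cofibrant, then $\varepsilon_X\in\Vcal$ by Lemma~\ref{lem:over} with $q=\id$.
If $X$ is prefibrant, then $\varepsilon_X$ is a trivial fibration between prefibrant
objects, so again $\varepsilon_X\in\Vcal$. By $2$-out-of-$3$, the classes $\Wcal$ and
$\Vcal$ agree on morphisms between such objects. Now (2) and (3) follow from
Proposition~\ref{prop:V}.
\end{proof}

\subsection{Fibrations}

An object is \emph{countable} if it has countably many arrows.

\begin{definition}
Let $J$ be a set of representatives for the isomorphism classes of acyclic cofibrations
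between countable objects. It generates a weak factorization system (\emph{trivial
cofibrations}, \emph{fibrations}).
\end{definition}

Trivial cofibrations are acyclic cofibrations, and $J$ contains $\Lambda$ up to
isomorphism. So core fibrations are fibrations, and fibrations are naive fibrations.

\begin{lemma}\label{lem:countable}
Every square from a morphism $i\in I$ to a morphism $w\in\Wcal$ factors through a
morphism of $\Wcal$ between countable objects.
\end{lemma}

\begin{proof}
A \emph{problem} for a morphism $f$ is either an arrow whose image is marked, or a
boundary $s$ together with a filler $y$ of $fs$. It is \emph{solved} if the arrow is
marked, respectively if $fx\sim y$ for some filler $x$ of $s$. Thus $f\in\Wcal$ means
that all problems for $RQf$ are solved. Problems and solutions involve finitely many
arrows. So, in a filtered colimit of morphisms, every problem comes from some stage, and
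a problem that becomes solved in the colimit is solved at some later stage.

Write $w$ as the directed union of its restrictions $w_\alpha$ to pairs of countable
sub-$\infty$-categories, with the induced markings. Every countable set of indices has
an upper bound. By Remark~\ref{rk:soa}, $RQw$ is the colimit of the $RQw_\alpha$, and
each of these has countably many problems. Choose $\alpha_0$ such that the square
factors through $w_{\alpha_0}$. Then choose $\alpha_{k+1}\geq\alpha_k$ such that all
problems for $RQw_{\alpha_k}$ become solved in $RQw_{\alpha_{k+1}}$. The union of the
$w_{\alpha_k}$ is the required morphism.
\end{proof}

\begin{prop}\label{prop:trivfib}
A fibration that is in $\Wcal$ is a trivial fibration.
\end{prop}

\begin{proof}
Consider a square from $i\colon A\to B$ in $I$ to such a fibration $p$. It factors
through some $w\colon X\to Y$ in $\Wcal$ with $X$ and $Y$ countable. Factor
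$w\varepsilon_X$ as a cofibration $j\colon QX\to Z$ followed by a trivial fibration
$q\colon Z\to Y$, with $Z$ countable. By Proposition~\ref{prop:W} and $2$-out-of-$3$,
$j$ is acyclic, so it is in $J$ up to isomorphism. As $A$ is cofibrant, $A\to X$ lifts
to $QX$. As $i$ lifts against $q$, the morphism $B\to Y$ then lifts compatibly to $Z$.
Our square therefore factors through $j$, and $j$ lifts against $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We check Definition~\ref{def:semi} for the weak factorization systems generated by $I$
and $J$ and for the class $\Wcal$. Axiom (1) has been noted, and axiom (2) is given by
Propositions~\ref{prop:W}(1) and~\ref{prop:trivfib}.

For axiom (3), let $j$ be a cofibration with cofibrant domain. If $j$ is a trivial
cofibration, it is acyclic, so it is in $\Wcal$ by Proposition~\ref{prop:W}(2).
Conversely, if $j\in\Wcal$, write $j=pj'$ with $j'$ a trivial cofibration and $p$ a
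fibration. We have just seen that $j'\in\Wcal$. So $p\in\Wcal$, and $p$ is a trivial
fibration. Hence $j$ lifts against $p$ and is a retract of $j'$. We thus have a
combinatorial left semi-model structure.

The unit $\Db_0$ is cofibrant, and pushout-products of cofibrations are cofibrations.
For $j\in J$ and $i\in I$, the morphisms $j\hodot i$ and $i\hodot j$ have countable
source and target, and they are acyclic by Proposition~\ref{prop:pp}. So they are in $J$
up to isomorphism. By saturation, the structure is monoidal for both tensor products.

The cofibrations are described by Proposition~\ref{prop:cof}. Fibrations are naive
fibrations and core fibrations are fibrations, so by Proposition~\ref{prop:naive} the
fibrant objects are the prefibrant ones, and the fibrations between them are the
isofibrations. The weak equivalences between them are the equivalences by
Proposition~\ref{prop:W}(3).
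\end{proof}

\begin{remark}
In \cite{HL}, fibrations are tested against all acyclic cofibrations, and not only those
in $J$. The two conventions agree on morphisms with fibrant target, the only fibrations
that the theorem describes. They also give the same weak equivalences. Indeed, in both
structures $X\to Y$ is a weak equivalence if and only if $QX\to Y$ factors as an acyclic
cofibration followed by a trivial fibration.

Section 2.4 of \cite{HL} states in addition that the generators can be taken finitely
presentable. This is not part of \cite[Theorem 1.2]{HL} and we do not reprove it. Its
usual consequence, that $\Wcal$ is closed under filtered colimits, follows from the
first paragraph of the proof of Lemma~\ref{lem:countable} and Remark~\ref{rk:soa}.
\end{remark}

\appendix

\section{Left Semi-Model Categories}\label{app}

The notion is due to Spitzweck \cite{Spi}. We use the version adopted in
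\cite[Appendix A]{HL}.

\begin{definition}\label{def:semi}
A \emph{left semi-model structure} on a complete and cocomplete category consists of two
weak factorization systems, (cofibrations, trivial fibrations) and (trivial
cofibrations, fibrations), such that trivial cofibrations are cofibrations, and of a
class $\Wcal$ such that:
\begin{enumerate}[noitemsep]
\item $\Wcal$ contains the isomorphisms and has the $2$-out-of-$3$ property;
\item a fibration is trivial if and only if it is in $\Wcal$;
\item a cofibration with cofibrant domain is trivial if and only if it is in $\Wcal$.
\end{enumerate}
It is \emph{combinatorial} if the category is locally presentable and each system is
generated by a set. It is \emph{monoidal} for a biclosed monoidal structure if the unit
is cofibrant and the pushout-product of two cofibrations is a cofibration, which is
trivial whenever one of the two is.
\end{definition}

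\begin{remark}\label{rk:calculus}
We use the usual calculus of pushout-products \cite[Section 4.2]{Hovey}. Let $[B,-]$ be
the right adjoint of $-\odot B$. For $g\colon A\to B$ and $p\colon X\to Y$, let
$\langle g,p\rangle$ be the induced morphism $[B,X]\to[A,X]\times_{[A,Y]}[B,Y]$. Then
$f\hodot g$ lifts against $p$ if and only if $f$ lifts against $\langle g,p\rangle$, and
there is a similar statement for the other variable. So if $p$ and one of $f,g$ are
fixed, the morphisms that may serve as the other one form a \emph{saturated} class: it
is closed under pushouts, transfinite compositions and retracts. The operation $\hodot$
is associative up to isomorphism.
\end{remark}

\begin{remark}\label{rk:soa}
The sets $I$ and $\Lambda$ are countable. The sources and targets of their elements are
finite polygraphs with finitely generated markings, so they are countable and finitely
presentable. For either set, the small object argument \cite[Section 2.1]{Hovey} can be
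run in $\omega$ steps, attaching at each step one cell for every square from a generator
to the current morphism. The set of these squares commutes with filtered colimits, and
it is countable for a morphism between countable objects. The resulting functorial
factorizations, and in particular $R$ and $Q$, therefore preserve filtered colimits and
countability.
\end{remark}

\end{document}
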